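\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bs}{\backslash}
\newcommand{\eos}{\mathord{\dashv}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\frag}{\operatorname{frag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Err}{\mathit{Err}}
\newcommand{\Dev}{\mathit{Dev}}
\newcommand{\Bal}{\mathit{Bal}}
\newcommand{\Cop}{\mathit{Cop}}

\title{Regular Expressions with Backreferences: Equivalence under Determinism, and When Parallelism Is Essential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
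\maketitle

\begin{abstract}
Backreferences let a regular expression require that a substring be repeated, and most practical engines offer them. They also make equivalence undecidable. Freydenberger and Schmid introduced deterministic regular expressions with backreferences (rewbs) and decided their equivalence when no capturing group or reference occurs under a star. We remove this restriction: equivalence is decidable for all deterministic rewbs, even if choices may depend on an arbitrary regular property of the unread input. Inclusion, in contrast, is undecidable.

We then ask when backreferences need the parallelism, or copying, of parallel multiple context-free grammars. Nogami and Terauchi showed that rewbs describe EDT0L languages, and that closed-star rewbs describe unary multiple context-free languages (unary-MCFLs), which need no parallelism. We prove that a deterministic rewb describes a unary-MCFL if and only if it describes an MCFL, and that this is decidable. The proof uses a new necessary condition for MCFLs: every string branches off from the rest of the language at linearly many positions. Without determinism the characterization fails even for context-free languages. We construct a context-free rewb language that is not a unary-MCFL. In particular, there is a context-free EDT0L language that is not of finite index.
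\end{abstract}

\section{Introduction}

A \emph{backreference} matches the string that an earlier part of the expression has captured. For instance, the rewb $(_1a^*)_1(c\bs1)^*$ describes $\{a^n(ca^n)^k\mid n,k\ge0\}$. Two basic questions about this extension are which languages it describes and whether one can tell that two expressions describe the same language.

On the first question, Nogami and Terauchi~\cite{NT} proved that every rewb describes a unary parallel multiple context-free language (unary-PMCFL), or equivalently an EDT0L language. They showed that the language above is not a multiple context-free language (MCFL), so the parallelism of their grammars cannot always be removed. They also gave a sufficient condition for removing it. A rewb is \emph{closed-star} if no starred subexpression refers to a string captured outside the star, and every such rewb describes a unary-MCFL. This leaves open exactly when parallelism is essential.

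On the second question, equivalence is undecidable already with one capturing group index~\cite{Fre}. Freydenberger and Schmid~\cite{FS} therefore proposed \emph{deterministic} rewbs, which extend the deterministic expressions of XML schemas. These can be matched efficiently and still describe languages such as $\{a^{n^2}\mid n\ge0\}$. Their intersection emptiness is undecidable. Their equivalence was shown decidable for \emph{variable-star-free} expressions, in which stars contain neither groups nor references~\cite{FS}. To our knowledge, the general case has remained open.

We first settle this problem, for a more liberal notion of determinism that allows regular lookahead. The idea is to record only those symbols of a string at which it branches off from another string of the language. This \emph{code} depends on the language and not on the expression. We show that the function recovering a string from its code is computed by a copyful streaming string transducer. Equivalence of such transducers is decidable by a theorem of Culik and Karhum\"aki~\cite{CK,FR}.

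The same code determines when parallelism is essential. We prove that, in every MCFL, the length of a string is linearly bounded in the length of its code. For deterministic rewbs this bound suffices to remove parallelism. Hence a deterministic rewb language is either a unary-MCFL or not an MCFL at all.

One might expect this dichotomy for all rewbs, or even all EDT0L languages. It would say that a language having both a unary grammar and a grammar without parallelism has one grammar with both properties. We refute this with a context-free rewb language. Our contributions are as follows.
\begin{enumerate}[(a)]
\item Equivalence of deterministic rewbs is decidable (Theorem~\ref{thm:equiv}), whereas inclusion is not (Proposition~\ref{prop:incl}).
\item Every string of an MCFL has linearly many branching positions (Theorem~\ref{thm:branch}).
\item A deterministic rewb describes an MCFL if and only if it describes a unary-MCFL, and this is decidable (Theorem~\ref{thm:dich}).
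\item Some context-free rewb language is not a unary-MCFL (Theorem~\ref{thm:cf}). Thus a context-free EDT0L language need not be of finite index (Corollary~\ref{cor:index}).
\end{enumerate}
Section~\ref{sec:prelim} gives definitions and the known results that we use. Sections~\ref{sec:equiv}, \ref{sec:dich} and~\ref{sec:cf} contain the proofs. Section~\ref{sec:related} discusses related work, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

Positions in a string $w$ are numbered from $0$, and $w[x]$ is the symbol at position $x$. We use the syntax and semantics of~\cite{Sch,FS,NT}.

\begin{definition}
\emph{Rewbs} over an alphabet $\Sigma$ are given by
\[
\alpha::=a\mid\varepsilon\mid\bs i\mid\alpha\alpha\mid\alpha+\alpha\mid\alpha^*\mid(_i\alpha)_i,
\]
where a group with index $i$ contains neither $\bs i$ nor another group with index $i$. The \emph{ref-language} of $\alpha$ is the regular language obtained by treating $(_i$, $)_i$ and $\bs i$ as letters. To obtain $L(\alpha)$, process each string of the ref-language from left to right. Replace each $\bs i$ by the letters of $\Sigma$ inside the most recent group with index $i$, or by $\varepsilon$ if there is no such group. Finally, erase the brackets.
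\end{definition}

In a \emph{parallel multiple context-free grammar} (PMCFG)~\cite{Seki}, each nonterminal derives tuples of strings of a fixed dimension, which is $1$ for the initial nonterminal. A rule $A\to f[A_1,\dots,A_l]$ forms each component of a tuple for $A$ by concatenating letters and components of tuples for $A_1,\dots,A_l$. The grammar is an \emph{MCFG} if no rule uses an argument component twice, and it is \emph{unary} if $l\le1$ in every rule. Unary-PMCFLs are the EDT0L languages~\cite{NS}, and unary-MCFLs are the EDT0L languages of finite index~\cite{KS}. MCFLs are closed under rational transductions~\cite{Seki}.

We assume that every MCFG rule uses each argument component \emph{exactly} once. To arrange this, index each nonterminal by the set of its components that reach the final string and delete the other components, allowing dimension $0$. This keeps a unary grammar unary.

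Let $Y$ be a finite set of registers. A \emph{valuation} is a map $\nu:Y\to\Sigma^*$, extended to a morphism that fixes $\Sigma$. An \emph{update} is a map $h:Y\to(\Sigma\cup Y)^*$, and it changes $\nu$ to $\nu\circ h$.

\begin{definition}
A \emph{string-register automaton} (SRA) has finitely many states, an initial state, a set of accepting states, and finitely many transitions $(q,e,h,q')$, where $e\in(\Sigma\cup Y)^*$ and $h$ is an update. From the configuration $(q,\nu)$, this transition consumes $\nu(e)$ and leads to $(q',\nu\circ h)$. Initially all registers are empty. The language $L(\cA)$ of an SRA $\cA$ consists of the strings consumed along paths from the initial configuration to an accepting state.
\end{definition}

A rewb $\alpha$ yields an SRA $\cA_\alpha$ for $L(\alpha)$, essentially as in~\cite{Sch,NT}. Take the minimal deterministic finite automaton for the ref-language and record the set of open groups in its states. A letter $a$ has label $e=a$ and a reference $\bs i$ has label $e=y_i$. Both append $e$ to the registers of the open groups. Brackets consume nothing, and $(_i$ empties $y_i$.

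\begin{definition}\label{def:det}
Let $\eta$ be a morphism from $\Sigma^*$ to a finite monoid. An SRA is \emph{$\eta$-deterministic} if, from every reachable configuration, any two accepting paths that consume nonempty strings with the same $\eta$-image begin with the same transition. It is \emph{deterministic} if it is $\eta$-deterministic for some $\eta$. A rewb $\alpha$ is deterministic if $\cA_\alpha$ is.
\end{definition}

The property is preserved when $\eta$ is refined, so we always assume $\eta^{-1}(1)=\{\varepsilon\}$. For a given $\eta$ it is decidable, since it depends only on the states and the $\eta$-images of the registers. Hence a suitable $\eta$ for a deterministic SRA can be found by enumeration.

In~\cite{FS}, two different ways of reaching the next letter or reference must reach two different letters. Thus their deterministic expressions, and their deterministic memory automata with rejecting trap state, are covered by letting $\eta$ record the first letter. Definition~\ref{def:det} also covers any bounded lookahead. It further covers expressions such as $(a+b+c)^*c(_1(a+b)^*)_1c\bs1$, where the choice depends on how many $c$'s remain.

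A \emph{streaming string transducer} (SST) is a deterministic, possibly partial, finite automaton with an initial valuation, an update on each transition, and an expression in $(\Sigma\cup Y)^*$ at each accepting state. It maps an accepted input to the final value of that expression. It is \emph{copyless} if no update or output expression uses a register twice. The range of a copyless SST is a unary-MCFL: use states as nonterminals and registers as components. We need two known results.

\begin{theorem}\label{thm:sst}
\begin{enumerate}[(i)]
\item \textup{\cite{CK,FR}} It is decidable whether two SSTs compute the same partial function.
\item \textup{\cite{FR,DFG}} The function $T$ of an SST is computed by a copyless SST if and only if $|T(z)|=O(|z|+1)$ on its domain. This property is decidable.
\end{enumerate}
\end{theorem}

\section{Equivalence of deterministic rewbs is decidable but inclusion is not}\label{sec:equiv}

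\begin{theorem}\label{thm:equiv}
It is decidable whether two deterministic SRAs, and in particular two deterministic rewbs, describe the same language.
\end{theorem}

Equivalent expressions may capture different substrings and refer to them at different places, so their runs cannot be compared step by step. We instead align them at positions that the language itself determines. Let $\eos$ be a new endmarker.

\begin{definition}
Let $w\in L$. A position $x$ of $w\eos$ is \emph{branching} if, for some $w'\in L\setminus\{w\}$, it is the first position at which $w\eos$ and $w'\eos$ differ. The string $\code_L(w)$ consists of the symbols of $w\eos$ at its branching positions, in order.
\end{definition}

\begin{example}\label{ex:code}
The deterministic rewbs $(_1a^*)_1(c\bs1)^*$ and $(_1a^*)_1\bigl(\varepsilon+(_2c\bs1)_2(\bs2)^*\bigr)$ describe the same language. The code of $a^n(ca^n)^k$ is $a^nc^k\eos$. Each expression gives an SST that recovers the string from this code. The two SSTs keep different register contents but compute the same function.
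\end{example}

To handle lookahead, we write it into the string before taking the code. Fix $\eta:\Sigma^*\to M$. For $u=a_1\cdots a_n$ and $s\in M$, put
\[
u^{[s]}=\bigl(a_1,\eta(a_2\cdots a_n)s\bigr)\bigl(a_2,\eta(a_3\cdots a_n)s\bigr)\cdots(a_n,s).
\]
Then $(uv)^{[s]}=u^{[\eta(v)s]}v^{[s]}$. For $u\ne\varepsilon$, the strings $u^{[s]}$ with $s\in M$ are pairwise different and have equal length. Define $\hat w=\eta(w)\,w^{[1]}$, regarding $\eta(w)$ as one symbol, and $\hat L=\{\hat w\mid w\in L\}$.

\begin{lemma}\label{lem:decoder}
Let $\cA$ be $\eta$-deterministic and $L=L(\cA)$. One can construct an SST $T_\cA$ whose domain is $\{\code_{\hat L}(\hat w)\mid w\in L\}$ and which maps $\code_{\hat L}(\hat w)$ to $w$.
\end{lemma}

\begin{proof}
For $s\in S\subseteq M$, mark each position at which $u^{[s]}$ first differs from some $u^{[t]}$ with $t\in S\setminus\{s\}$. Let $\frag(u,S,s)$ be the string of marked symbols of $u^{[s]}$. Its length is less than $|M|$. For fixed $S$, $s$ and $z$, the set $\{u\mid\frag(u,S,s)=z\}$ is definable in monadic second-order logic and thus effectively regular. Choose a morphism $\zeta$ to a finite monoid that refines $\eta$ and recognizes these finitely many sets.

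We build a finite graph. Its vertices are a start vertex and the triples $(q,\theta,s)$, where $q$ is a state, $\theta$ gives the $\zeta$-images of the registers, and $s\in M$ predicts the image of the unread input. For each $s$, an edge leads from the start vertex to $(q_0,\theta_0,s)$, where $(q_0,\theta_0)$ describes the initial configuration. Now let $s\ne1$ and let $(q,e,h,q')$ be a transition. The map $\theta$ determines $\zeta(u)$ for the consumed string $u$, and it determines the new map $\theta'$. We add an edge from $(q,\theta,s)$ to $(q',\theta',t)$ for each $t$ with $\eta(u)t=s$.

A vertex $(q,\theta,1)$ has no outgoing edges. It is final if some accepting path from $q$ consumes $\varepsilon$, which can be decided from $(q,\theta)$. Delete all vertices and edges that lie on no start-to-final path. If nothing remains, then $L$ is empty and we are done.

A start-to-final path consumes strings $u_1,\dots,u_n$ and visits predictions $s_0,\dots,s_n=1$. Then $w=u_1\cdots u_n$ is in $L$ and
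\[
\hat w=s_0\,u_1^{[s_1]}\cdots u_n^{[s_n]}.
\]
Every $w\in L$ arises in this way: stop an accepting path as soon as the unread input is empty.

By determinism, all remaining edges out of a vertex $(q,\theta,s)$ come from the same transition of $\cA$. They differ only in the next prediction $t$. Let $S$ be the set of these predictions and $u$ the consumed string. If $u=\varepsilon$, then $S=\{s\}$. Otherwise the edges contribute different strings $u^{[t]}$ of equal length. Therefore two different paths give different annotated strings, whose first difference lies in the part contributed by the first edge where the paths differ.

Every edge extends to a final vertex. Consequently $\code_{\hat L}(\hat w)$ is the concatenation of the strings $\frag(u,S,t)$ along the path of $w$, preceded by $s_0$ if the start vertex has several outgoing edges. By the choice of $\zeta$, each such contribution depends only on the edge. We call it the label of the edge.

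If a vertex has one outgoing edge, its label is empty. There is no cycle of such vertices, since it could not reach a final vertex. If a vertex has several outgoing edges, none of their labels is a prefix of another. This is clear at the start vertex. At any other vertex, suppose $u^{[t]}$ and $u^{[t']}$ first differ at $x$. They have the same marked positions and symbols before $x$, and $x$ is marked in both.

Thus a deterministic finite automaton can read a code and follow the corresponding path, traversing boundedly many edges initially and after each symbol. Let it perform the updates of $\cA$ and append each consumed string to one additional register. It outputs that register at a final vertex. This is $T_\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Given $\cA$ and $\cA'$, take a product morphism $\eta$ for which both are $\eta$-deterministic. The partial function in Lemma~\ref{lem:decoder} depends only on $\eta$ and the language, and its range is the language. Hence $L(\cA)=L(\cA')$ if and only if $T_\cA$ and $T_{\cA'}$ compute the same partial function. Apply Theorem~\ref{thm:sst}(i).
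\end{proof}

There is also a reduction in the opposite direction. In our notation, \emph{HDT0L sequence equivalence} asks whether two registers $y_1,y_2$ of a one-state SST are equal after every input.

\begin{proposition}\label{prop:incl}
HDT0L sequence equivalence reduces in polynomial time to equivalence of deterministic rewbs. Inclusion of deterministic rewbs is undecidable. Both statements hold for determinism in the sense of~\textup{\cite{FS}}.
\end{proposition}

\begin{proof}
Let the SST have registers $y_1,\dots,y_n$, initial values $v_1,\dots,v_n$, input letters $\sigma_1,\dots,\sigma_k$ and corresponding updates $h_1,\dots,h_k$. Reading each $y_i$ as $\bs i$, and with a new letter $\#$, put
\begin{align*}
\beta_j&=\sigma_j\,(_{n+1}h_j(y_1))_{n+1}\cdots(_{2n}h_j(y_n))_{2n}\,(_1\bs(n+1))_1\cdots(_n\bs(2n))_n,\\
\alpha&=(_1v_1)_1\cdots(_nv_n)_n\,(\beta_1+\cdots+\beta_k)^*\,\#.
\end{align*}
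The only choice in $\alpha$ is among $\sigma_1,\dots,\sigma_k,\#$. So a string has at most one prefix in $L(\alpha)$, and this prefix determines the captures. Hence $L(\alpha\bs1)=L(\alpha\bs2)$ if and only if $y_1$ and $y_2$ are always equal.

Next let $p,q$ be polynomials in $z_1,\dots,z_k$ with natural coefficients, and let $z_j$ count the occurrences of $\sigma_j$. By binomial expansion, a one-state SST can maintain the values of all monomials up to a given degree as lengths of strings in $a^*$. It can therefore maintain $y_1=a^{p^2+q^2}$ and $y_2=a^{2pq+1}$. Then $L(\alpha\bs1)\subseteq L(\alpha\bs2\,a^*)$ if and only if $p=q$ has no solution in the natural numbers. This is undecidable~\cite{Mat}.
\end{proof}

\section{Deterministic rewbs and MCFLs}\label{sec:dich}

We now determine when a deterministic rewb needs parallelism.

\begin{theorem}\label{thm:dich}
For a deterministic SRA $\cA$, the following conditions are equivalent, and it is decidable whether they hold.
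\begin{enumerate}[(a)]
\item $L(\cA)$ is an MCFL.
\item The SST of Lemma~\ref{lem:decoder} satisfies $|T_\cA(z)|=O(|z|+1)$.
\item $L(\cA)$ is a unary-MCFL.
\end{enumerate}
\end{theorem}

The main step is a statement about arbitrary MCFLs.

\begin{theorem}\label{thm:branch}
For every MCFL $L$ there is a constant $C$ such that $|w|\le C(|\code_L(w)|+1)$ for all $w\in L$.
\end{theorem}

For instance, taking $k=n$ in Example~\ref{ex:code} immediately gives the non-MCFL result of~\cite{NT}.

The proof has two parts. We first find linearly many independent ways to shorten $w$ by local changes. Many of them might first differ from $w$ at the same position. We then show that, with few exceptions, this happens only when they all shorten one periodic factor. In that case, applying several of them together produces new branching positions.

A \emph{$B$-edit} of $w$ selects disjoint nonempty factor occurrences of total length at most $B$, called its \emph{sites}. It replaces each site by a different string that is no longer, and it strictly shortens at least one site. A family of edits of $w\in L$ is \emph{independent} if all their sites are disjoint and applying any subfamily simultaneously gives a string of $L$.

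\begin{lemma}\label{lem:edits}
For every MCFL $L$ there is $B$ such that each $w\in L$ has an independent family of at least $|w|/(2B)-1$ $B$-edits.
\end{lemma}

\begin{proof}
Fix an MCFG whose rules have at most $\rho\ge2$ arguments and contain at most $c\ge1$ letters. In a derivation tree of $w$, weight each node by the number of letters in its rule. The total weight is $|w|$.

The context between a node and one of its descendants is a function on tuples. Its components are strings of letters and variables, in which each variable occurs exactly once overall. Erasing the letters gives its \emph{shape}. There are finitely many shapes, and the shape of a composition is the composition of the shapes. By Ramsey's theorem there is $R$ such that any $R$ nodes on a downward path include four that have the same nonterminal and whose six contexts have the same shape. This shape is idempotent.

Put $W=2c(2\rho)^{2R}$ and $B=\rho W+c$. Repeatedly cut off a minimal subtree of the remaining tree whose weight is at least $W$. Each resulting piece has weight at most $B$, so there are at least $|w|/B-1$ pieces. A \emph{hole} of a piece is a place where an earlier piece was cut off. Each piece accounts for at most one hole, so at least half of the pieces have at most one hole. We find an edit in each of these.

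Count subtree weights within the piece, and descend from its root by always taking a heaviest child. While the weight is at least $2c$, one step divides it by at most $2\rho$. The path therefore contains $2R$ nodes with different subtree weights. Either the first $R$ of them are all above the hole, or none of the last $R$ is above a hole. For these $R$ nodes, all intervening contexts lie inside the piece and have positive weight. We obtain three consecutive such contexts $f_1,f_2,f_3$, listed from the inside out, with the same nonterminal at all ends and the same idempotent shape $\sigma$.

Let $\pi(i)$ be the component of $\sigma$ containing the variable $x_i$. Then $\pi\circ\pi=\pi$. If $j$ is outside the image of $\pi$, component $j$ of each $f_i$ is a constant string. Otherwise component $j$ of $\sigma$ is $\alpha_jx_j\beta_j$, and all variables in $\alpha_j\beta_j$ have indices outside the image of $\pi$.

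Compare $f_3f_2f_1$ with $f_3f_1$. Their components outside the image of $\pi$ coincide. For $j$ in the image, their $j$th components have the forms
\[
v\,[f_1(\vec x)]_j\,v'\qquad\text{and}\qquad u\,[f_1(\vec x)]_j\,u',
\]
respectively, with constant strings $v,v',u,u'$. Let $\lambda_i$ count the letters to the left of $x_j$ in component $j$ of $f_i$. Let $\gamma_i$ be the total length of the components of $f_i$ indexed by the variables of $\alpha_j$. Then
\[
|v|=\lambda_3+\gamma_2+\lambda_2+\gamma_1\ge\lambda_3+\gamma_1=|u|,
\]
and likewise $|v'|\ge|u'|$. The total loss over all components is the positive weight of $f_2$.

Deleting $f_2$ from the tree thus performs the replacements $v\mapsto u$ and $v'\mapsto u'$. After omitting replacements that change nothing, they form a $B$-edit whose sites consist of letters generated in the piece. Deletions in different pieces can be made simultaneously, and each changes only its own constant strings. So the edits are independent.
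\end{proof}

\begin{lemma}\label{lem:count}
For every $B$ there is $C'$ such that, if $w\in L$ has $b$ branching positions, every independent family of $B$-edits of $w$ has at most $C'b$ members.
\end{lemma}

\begin{proof}
In this proof all strings include the endmarker. Put $P=B!$ and $K=B(2P+1)$. By a greedy choice we retain a fraction of the edits, bounded below in terms of $B$, such that more than $P$ positions separate any two sites of different edits. It suffices to bound the size of this subfamily.

Call $x$ a \emph{break} of a string $u$ if $x<P$ or $u[x]\ne u[x-P]$. For each branching position of $w$, mark that position and the last $K$ breaks of $w$ before it (all of them, if there are fewer). Discard every edit that has a site within distance $P$ of a marked position. This discards at most $b(K+1)(2P+1)$ edits. We show that at most $b$ remain.

Consider a remaining edit, with result $w'$. Let $q$ be the first position of its first site, and let $D\ge q$ be the first position where $w$ and $w'$ differ. Since $D$ is branching, it is at distance more than $P$ from the sites. In particular the first site is strictly shortened, as otherwise it would contain $D$.

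For $y>q$ outside the sites, let $s(y)\in\{1,\dots,B\}$ be the length lost to the left of $y$. Then $w'[y-s(y)]=w[y]$, so
\begin{equation}\label{eq:shift}
w[y]=w[y-s(y)]\qquad\text{if }y-s(y)<D.
\end{equation}
Suppose that $x\ge q$, that $[x-P,x]$ meets no site of this edit, and that $x-s(x)<D$. As $s(x)$ divides $P$, repeated use of~\eqref{eq:shift} shows that $x$ is not a break. Thus every break in $[q,D)$ is within distance $P$ of a site. There are at most $K$ such breaks, so all of them are marked. Since the edit was not discarded, there are none.

Put $E=D+s(D)$. No site meets $[D-P,E]$. Also $E$ is a position of $w$, since otherwise $|w'|=|w|-s(D)\le D$. The preceding argument shows that $[D,E)$ contains no break. By~\eqref{eq:shift} again,
\[
w[E]=w'[D]\ne w[D]=w[E-P].
\]
Hence $E$ is the first break of $w$ at or after $q$. Moreover $w'$ has no break in $[q,D)$, since it agrees with $w$ before $D$.

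Now apply a nonempty set of remaining edits that have the same $E$, obtaining $u$. Let $q_0$ be the first position of any of their sites, and let $s>0$ be their total loss to the left of $E$. The factor of $w$ on $[E-P,E]$ is untouched, so $u$ has a break at $E-s$, and $q_0\le E-s<E$.

We claim that $u$ has no break $x\in[q_0,E-s)$. The window $[x-P,x]$ of $u$ is affected by at most one edit, because sites of different edits are far apart. (A site replaced by $\varepsilon$ affects the windows that straddle it.) If no edit affects it, it is a window of $w$ ending in $[q_0,E)$. Otherwise it is a window of the result $w'$ of that one edit, ending in the corresponding interval $[q,D)$. In both cases its first and last symbols agree. This proves the claim.

The strings $u$ and $w$ agree before $q_0$, and neither has a break in $[q_0,E-s)$. So they agree before $E-s$. Only $u$ has a break at $E-s$, so they differ there. Therefore $E-s$ is a branching position of $w$ whose next break is $E$. Adding the edits with this $E$ one at a time gives as many such positions as there are edits. Summing over $E$ shows that at most $b$ edits remain.
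\end{proof}

Theorem~\ref{thm:branch} follows from Lemmas~\ref{lem:edits} and~\ref{lem:count}.

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
If $L=L(\cA)$ is an MCFL, so is its image $\hat L$ under a rational transduction. Theorem~\ref{thm:branch} gives $|w|\le|\hat w|\le C(|\code_{\hat L}(\hat w)|+1)$, which is (b). If (b) holds, Theorem~\ref{thm:sst}(ii) makes $L$ the range of a copyless SST, which gives (c). Clearly (c) implies (a). Finally, (b) is decidable by Theorem~\ref{thm:sst}(ii).
\end{proof}

\section{A context-free rewb language that is not a unary-MCFL}\label{sec:cf}

We show that determinism cannot be dropped from Theorem~\ref{thm:dich}.

\begin{theorem}\label{thm:cf}
There is a context-free language that is described by a rewb with three group indices and is not a unary-MCFL.
\end{theorem}

The strings will encode binary trees in which every node has two blocks of $a$'s, together with a standard block length for each height. A context-free grammar can check that the two blocks of every node agree. A rewb can instead generate, by copying whole subtrees, the trees in which all blocks have standard length. We make these two languages coincide by adding to both all strings in which \emph{both} blocks of some node are nonstandard. We then show that a unary-MCFG generating all standard trees also generates a nonstandard tree in which no node has two nonstandard blocks.

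We use the alphabet $\{a,d,\langle,\rangle,\#,\$\}$. A \emph{token} is one of
\[
O(j,n)=\langle\,d^ja^n,\qquad C(j,n)={\rangle}\,d^ja^n,\qquad R(j,n,n')=\#a^n\$a^{n'}d^j,
\]
where $j\ge1$ is its \emph{label} and $n,n'\ge0$. All strings below are sequences of tokens. The token $O(j,n)$ leads from level $j$ to level $j+1$. The tokens $C(j,n)$ and $R(j,n,n')$ lead from level $j+1$ to level $j$. A string is \emph{coherent} if each token after the first starts at the level where its predecessor ends.

A \emph{node} is an $O$-token and a later $C$-token such that the tokens between them are a well-bracketed sequence of $O$'s and $C$'s. It is a \emph{leaf} if this sequence is empty. Its label is that of its $O$-token. In a coherent string, an $O$-token with label $j$ and a later $C$-token form a node exactly when the latter has label $j$ and all tokens between them are $O$'s or $C$'s with labels greater than $j$. Indeed, both conditions say that there is no intervening $R$-token and that the intervening levels start and end at $j+1$ without falling below it.

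\begin{definition}
A dot denotes an arbitrary label.
\begin{itemize}
\item $\Err$ consists of the strings that are incoherent or have two leaves with different labels.
\item $\Dev$ consists of the coherent strings that contain a token $R(j,n,n')$ and, later, a node with tokens $O(j,x)$ and $C(j,y)$ such that $x\ne n'$ and $y\ne n$.
\item $\Bal$ consists of the strings
\[
R(\cdot,n_0,n_0)\,t_0\ R(\cdot,n_1,n_1)\,t_1\ \cdots\ R(\cdot,n_h,n_h)\,t_h\qquad(h\ge0),
\]
where $t_0$ is a leaf and each $t_l$ is generated by the rules $t\to O(\cdot,n)C(\cdot,n)$ and $t\to O(\cdot,n)\,t\,t\,C(\cdot,n)$, for $n\ge0$.
\item $\Cop\subseteq\Bal$ consists of those strings in which $t_0=O(\cdot,n_0)C(\cdot,n_0)$ and $t_l=O(\cdot,n_l)\,t_{l-1}t_{l-1}\,C(\cdot,n_l)$ for $l\ge1$.
\end{itemize}
Let $L_0=\Err\cup\Dev\cup\Bal$.
\end{definition}

\begin{lemma}\label{lem:same}
$L_0=\Err\cup\Dev\cup\Cop$.
\end{lemma}

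\begin{proof}
Take a string in $\Bal\setminus(\Err\cup\Dev)$ whose first label is $j$. By coherence, the root of $t_l$ and the $R$-token just before it have label $j-l$, and the label of a child exceeds that of its parent by one. All leaves have the label $j$ of $t_0$. So $t_l$ is a perfect binary tree of height $l$, and a node of height $i$ has label $j-i$. This node comes after $R(j-i,n_i,n_i)$, and its two blocks have equal length. Since the string is not in $\Dev$, that length is $n_i$. Hence the string is in $\Cop$.
\end{proof}

\begin{lemma}\label{lem:upper}
$L_0$ is context-free and is described by a rewb with three group indices.
\end{lemma}

\begin{proof}
Let $T$ be a regular expression for one token. The language $\Err$ is a finite union of languages that each require two labels, in a regular context, not to have a specified difference. Such a language is linear context-free. A rewb describes it by writing the labels as $(_1d^+)_1u$ and $\bs1\,u'$, where one of $u,u'$ is $\varepsilon$ and the other describes a suitable cofinite subset of $d^*$, and taking the union of the two cases.

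Since $\Err$ contains all incoherent strings, we may replace $\Dev$ by any set of token sequences with the same coherent members. One such set consists of the strings in
\[
T^*\ \#a^n\$a^{n'}d^j\ T^*\ \langle\,d^ja^x\ Z\ {\rangle}\,d^+a^y\ T^*\qquad(j\ge1,\ x\ne n',\ y\ne n),
\]
where $Z$ is the language of well-bracketed sequences of $O$- and $C$-tokens. The three comparisons are nested, so this set is context-free. So is $\Bal$, and hence so is $L_0$.

Another such set is described by the union of the four rewbs
\[
T^*\ \#X_2\$X_3(_1d^+)_1\ T^*\ \langle\,\bs1\,Y_3\ \bigl((\langle+\rangle)\,\bs1\,d^+a^*\bigr)^*\ {\rangle}\,\bs1\,Y_2\ T^*,
\]
where, for $i=2,3$, the pair $(X_i,Y_i)$ is either $\bigl((_ia^*)_ia^+,\ \bs i\bigr)$ or $\bigl((_ia^*)_i,\ \bs i\,a^+\bigr)$. Finally, put $\rho=\#(_3a^*)_3\$\bs3\,d^+$ and $\tau(\beta)=\langle\,d^+\bs3\,\beta\beta\,{\rangle}\,d^+\bs3$. Then $\Cop$ is described by
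\[
\rho\,(_1\tau(\varepsilon))_1\ \bigl(\rho\,(_2\tau(\bs1))_2\ \rho\,(_1\tau(\bs2))_1\bigr)^*\ \bigl(\varepsilon+\rho\,\tau(\bs1)\bigr).
\]
Now apply Lemma~\ref{lem:same}.
\end{proof}

For the rest of the section, suppose that a unary-MCFG $G$ with dimensions at most $k$ generates $L_0$. Put $\delta=1/(2k\cdot4^k)$. Choose integers $g$ and then $r\ge2$ such that
\begin{equation}\label{eq:param}
16k/g<\delta/2,\qquad(8+2g)2^{-r}<\delta/2,
\end{equation}
and put $h=(g+1)r$. Let $w$ be the coherent string of $\Cop$ with trees $t_0,\dots,t_h$ and first label $h+1$ in which
\[
n_{ir}=N^i\quad(1\le i\le g),\qquad n_l=0\quad\text{for all other }l.
\]
The integer $N$ will be sufficiently large in terms of $G$ and $h$.

Write $w=a^{z_0}b_1a^{z_1}\cdots b_pa^{z_p}$ with all $b_j\ne a$. The \emph{skeleton} $b_1\cdots b_p$ does not depend on $N$. We call $0,\dots,p$ the \emph{slots}, and $z_\beta$ the \emph{size} of slot $\beta$. Each node has two associated slots, holding the $a$-blocks of its two tokens. Each $R$-token also has two.

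Fix a derivation of $w$, and read it as a sequence of steps from the nullary rule to the initial nonterminal. At any time, the components of the current tuple occupy disjoint factors of $w$. A component with $l$ skeleton letters to its left and $l'-l$ inside it has \emph{span} $[l,l']$. The \emph{signature} at that time consists of the nonterminal and the list of spans. We use an empty signature before the first step.

A slot is \emph{active} if it is an endpoint of a span, \emph{finished} if it lies strictly inside a span, and \emph{fresh} otherwise. These cases are exclusive, and the following facts are immediate.
\begin{enumerate}[(S1)]
\item At most $2k$ slots are active at any time.
\item The status of a slot can only advance in the order fresh, active, finished.
\item A finished slot is never adjacent to a fresh slot.
\item If a step adds an $a$ to a slot, the slot is not finished before the step and not fresh after it.
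\end{enumerate}

Call a node \emph{large} if its height is one of $r,2r,\dots,gr$. Call a large node \emph{synchronous} if its two slots are active at a common time. The number of nodes of height $l$ in $w$ is $m_l=2^{h-l+1}-1\ge2^{h-l}$.

\begin{lemma}\label{lem:sync}
For some $1\le i\le g$, at most $(8k/g)m_{ir}$ nodes of height $ir$ are synchronous.
\end{lemma}

\begin{proof}
For a large node $v$, let $I(v)$ be the interval between its two slots, inclusive. Let $\rank(v)\le2k$ be the largest number of slots of $I(v)$ that are active at one time. If $v$ has height at least $2r$, its \emph{successors} are its $2^r$ descendants $r$ levels below it. Their intervals are disjoint and lie strictly inside $I(v)$, so their ranks are at most $\rank(v)$.

Suppose $v$ is synchronous, so that $\rank(v)\ge2$. We claim that at most two successors have the same rank as $v$. Otherwise let $v_1,v_2,v_3$ attain this rank at times $\tau_1\le\tau_2\le\tau_3$. At time $\tau_2$, neither of the two intervals forming $I(v)\setminus I(v_2)$ contains an active slot. By (S3), each is entirely fresh or entirely finished. By (S2), $I(v_1)$ then contains a finished slot and $I(v_3)$ a fresh one. So one of the two intervals is finished and the other is fresh. The same holds for the two slots of $v$, which by (S2) are therefore never active together. This contradiction proves the claim.

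Start at a large node $v$ and repeatedly move to a uniformly random successor until reaching height $r$. Let $F(v)$ be the expected number of synchronous nodes visited, including $v$. We show $F(v)\le2\rank(v)$ by induction on the height. This is clear at height $r$, and it follows by averaging if $v$ is not synchronous. Otherwise the claim gives
\[
F(v)\le1+2\rank(v)-2(1-2^{1-r})\le2\rank(v).
\]

Let $s_i$ be the number of synchronous nodes of height $ir$. Summing over the large nodes $v$ with no large proper ancestor, we get
\[
\sum_{i=1}^gs_i2^{ir}=\sum_v2^{\operatorname{height}(v)}F(v)\le4k\,m_0\le8k\,2^h.
\]
Hence $s_i\le(8k/g)2^{h-ir}\le(8k/g)m_{ir}$ for some $i$.
\end{proof}

We next describe how the derivation can be pumped. Form a graph whose vertices are the signatures that occur. Its edges are the triples (signature, rule, next signature) that occur. An edge determines a vector counting the $a$'s that it adds to each slot. For a walk $\gamma$, let $z(\gamma)$ be the sum of its edge vectors.

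\begin{lemma}\label{lem:walk}
\begin{enumerate}[(i)]
\item Every walk $\gamma$ from the first signature to the last derives a string with the skeleton of $w$ and slot sizes $z(\gamma)$.
\item If $\gamma$ is a cycle, all slots in the support of $z(\gamma)$ are active at a common time.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use induction along the walk. A component with span $[l,l']$ belongs to $a^*b_{l+1}a^*\cdots b_{l'}a^*$, and the total numbers of $a$'s in the slots are given by the sum of the edge vectors so far. Each edge preserves this because it occurs in the derivation of $w$, so its concatenations respect the spans.

For (ii), (S2) holds along every edge, so the status of each slot is constant on a cycle. By (S4), a slot in the support is active at every signature of the cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cf}]
By Lemma~\ref{lem:upper}, it remains to contradict the existence of $G$. Take $i$ from Lemma~\ref{lem:sync} and put $m=m_{ir}\ge2^r$. Let $U$ be the set of slots of the non-synchronous nodes of height $ir$. Then $|U|\ge m$.

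Let $V$ be the set of all other slots of size at least $N^i$. These belong to synchronous nodes of height $ir$, to the fewer than $4\cdot2^{-r}m$ nodes of height at least $(i+1)r$, or to at most $g$ $R$-tokens. By~\eqref{eq:param},
\[
|V|\le(16k/g)m+8\cdot2^{-r}m+2g<\delta m.
\]

Decompose the edge multiset of the derivation into a simple path and simple cycles $\gamma$ with multiplicities $\mu_\gamma$. The number of possible edges is bounded independently of $N$. So there is $c$, independent of $N$, that bounds both the number of simple cycles and all entries of the vectors of simple paths and simple cycles. Call $\gamma$ \emph{heavy} if $\mu_\gamma>N^i/(2c^2)$, and assume $N>2c^2$.

The path and the cycles that are not heavy contribute at most $c+N^i/2<N^i$ to any slot. So each slot of $U$ is in the support of a heavy cycle. A heavy cycle contributes more than $N^{i-1}$ to each slot of its support, so this support lies in $U\cup V$. By (S1) and Lemma~\ref{lem:walk}(ii), it has at most $2k$ elements and never contains both slots of a non-synchronous node.

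Choose $U'\subseteq U$ by selecting, independently and uniformly, one slot from each non-synchronous node of height $ir$. A given heavy cycle has its support in $U'\cup V$ with probability at least $4^{-k}$. Hence, for some choice of $U'$, the heavy cycles supported in $U'\cup V$ together cover at least $4^{-k}m$ slots. A basis chosen among their vectors covers the same slots, and each vector covers at most $2k$. Their linear span therefore has dimension at least $4^{-k}m/(2k)=\delta m>|V|$. Consequently some integer combination
\[
\Delta=\sum_\gamma\lambda_\gamma z(\gamma)
\]
of these vectors is nonzero and vanishes on $V$. Its support lies in $U'$.

Only finitely many linear systems can arise here as $N$ varies. So the $|\lambda_\gamma|$ can be bounded independently of $N$, and for large $N$ we have $|\lambda_\gamma|<\mu_\gamma$. Replace each $\mu_\gamma$ by $\mu_\gamma+\lambda_\gamma$. This preserves the set of edges used and the difference between indegree and outdegree at every vertex. By Euler's theorem, the new edge multiset is again a walk from the first signature to the last. By Lemma~\ref{lem:walk}(i), $G$ generates the string $w'$ obtained from $w$ by adding $\Delta$ to the slot sizes.

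The skeleton is unchanged, so $w'\notin\Err$. The $R$-tokens are unchanged and have distinct labels, and every node keeps at least one of its block lengths, so $w'\notin\Dev$. Since $\Delta\ne0$, some node has blocks of different lengths, so $w'\notin\Bal$. Thus $w'\notin L_0$, a contradiction.
\end{proof}

Combining Theorem~\ref{thm:cf} with Theorem~\ref{thm:dich} and the inclusions of~\cite{NT}, we obtain the following.

\begin{corollary}\label{cor:index}
There is a context-free EDT0L language that no EDT0L system of finite index generates. In particular, the unary-MCFLs form a proper subclass of the intersection of the MCFLs and the unary-PMCFLs. The context-free rewb language $L_0$ is described by no closed-star rewb and by no deterministic rewb.
\end{corollary}

\section{Related Work}\label{sec:related}

Ref-languages and memory automata are due to Schmid~\cite{Sch}. Freydenberger~\cite{Fre} proved the undecidability of equivalence with one variable. Nowotka and Wiedenh\"oft~\cite{NW} proved it for erasing patterns with regular constraints, which are rewbs of a very restricted form. The work closest to Section~\ref{sec:equiv} is that of Freydenberger and Schmid~\cite{FS}. Their inexpressibility arguments already use the fact that a reference forces the continuation of the input. Our code turns this fact into a complete invariant.

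The decision procedures in Theorem~\ref{thm:sst} come from the theory of L systems and transducers~\cite{CK,FR,DFG}. Our contribution is the passage from languages to functions that makes them applicable. Writing regular lookahead into the input is a standard device for LR-regular and LL-regular grammars~\cite{CC,Nij}.

The pumping lemma of Seki et al.~\cite{Seki} provides only one pumpable string, and its usual strong form is false for MCFLs~\cite{KKMSY}. Theorem~\ref{thm:branch} constrains every string of the language. The use of idempotent contexts in Lemma~\ref{lem:edits} is adapted from the pumping of two-way transducers; see, for example,~\cite{BGMP}.

Ehrenfeucht and Rozenberg~\cite{ER} showed that some context-free languages are not EDT0L. Finite index was studied by Rozenberg and Vermeir~\cite{RV} and Latteux~\cite{Lat}, and Rozoy~\cite{Roz} proved that the one-bracket Dyck language is not of finite index. We know of no earlier example of a context-free EDT0L language outside this class. Adding locally incorrect strings to a language goes back to the invalid-computation technique of Hartmanis~\cite{Har}. The three-successor argument in Lemma~\ref{lem:sync} adapts the classical lower bound for the pathwidth of trees~\cite{EST}.

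\section{Conclusion}\label{sec:conc}

We have shown that equivalence of deterministic rewbs is decidable, with no restriction on stars and with regular lookahead, while inclusion is undecidable. For these expressions, parallelism can be removed exactly when the language is an MCFL, and this can be decided. For general rewbs, a unary grammar may need parallelism even when the language is context-free.

We do not obtain an elementary complexity bound for equivalence. By Proposition~\ref{prop:incl}, such a bound would also give one for HDT0L sequence equivalence. We also leave open whether equivalence is decidable for unambiguous rewbs, and whether one can decide if a deterministic rewb has an equivalent closed-star rewb.

\end{document}
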